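\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the complete systems of invariants
for rank 1 curves in Lagrange Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zelenko proved that a rank 1 curve of constant finite weight in a Lagrange
Grassmannian has a canonical moving Darboux frame, and that the $m$ functions
in its structural equation form a complete system of symplectic invariants.
We give a short self-contained proof. The first vector of the frame solves a
linear algebraic system whose determinant is a Wronskian. A recursion of
Frenet type produces the other vectors, and the Darboux relations then hold
automatically. No flags and no normalization of an auxiliary frame are needed.
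We also prove Zelenko's theorem that the principal curvatures, defined through
the cross-ratio, can be prescribed arbitrarily. Here a count of degrees and
the positivity of one integral replace the analysis of the
Agrachev--Zelenko frame.
\end{abstract}

\section{Setting of the problem and statement of the results}

Fix a real symplectic space $(W,\sigma)$ of dimension $2m$ and an interval
$I$. We consider smooth curves $\Lambda(t)$, $t\in I$, in the manifold $L(W)$
of Lagrangian subspaces of $W$. Such curves arise in control theory as Jacobi
curves of extremals \cite{AZ1}. The problem is to classify them, as
parametrized curves, up to linear symplectic transformations.

The velocity $\dot\Lambda(t)$ is the quadratic form
$l(t)\mapsto\sigma(l'(t),l(t))$ on $\Lambda(t)$, where $l(\cdot)$ is any
smooth section of $\Lambda(\cdot)$. The curve has {\it rank $1$} if this form
has rank $1$ for all $t$. The form is then semidefinite, and its {\it sign}
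$\varepsilon=\pm1$ does not depend on $t$.

Near any point of $I$ we can identify $W$ with
$\mathbb R^m\times\mathbb R^m$ so that
$\sigma((x,y),(\bar x,\bar y))=y^T\bar x-x^T\bar y$ and
$\Lambda(t)=\{(x,S_tx):x\in\mathbb R^m\}$, with $S_t$ symmetric. In such a
chart the velocity has matrix $\dot S_t$, and
\begin{equation}\label{pair}
\sigma\bigl((x,S_sx),(\bar x,S_t\bar x)\bigr)=x^T(S_s-S_t)\bar x .
\end{equation}
The {\it weight} of the curve at $\tau$ is the order of vanishing of
$t\mapsto\det(S_t-S_\tau)$ at $\tau$. If the weight is finite and constant,
say equal to $k$, then
\begin{equation}\label{gen}
g(s,t)=\frac{\partial^2}{\partial s\,\partial t}
\ln\left|\frac{\det(S_s-S_t)}{(s-t)^k}\right|
\end{equation}
is smooth near the diagonal. By \eqref{pair}, neither the weight nor $g$
depends on the chart. This is the generating function of Agrachev and Zelenko
\cite{AZ1}: the trace of their infinitesimal cross-ratio
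$-(S_s-S_t)^{-1}\dot S_t(S_s-S_t)^{-1}\dot S_s$ equals $-k(s-t)^{-2}-g(s,t)$.
Write the formal Taylor expansion of $g$ as
$$g(t+h,t)\approx\sum_{n\ge0}\beta_n(t)h^n .$$
For a rank 1 curve, $\beta_0,\beta_2,\dots,\beta_{2m-2}$ are called the
{\it principal curvatures}. It was shown in \cite{AZ1} that they determine the
curve. Zelenko \cite{Z1} showed that they can also be prescribed, by means of
the frame in the next theorem.

A basis $(E_1,\dots,E_m,F_1,\dots,F_m)$ of $W$ is a {\it Darboux} basis if
$\sigma(E_i,E_j)=\sigma(F_i,F_j)=0$ and $\sigma(F_i,E_j)=\delta_{ij}$.

\begin{theor}[{\cite[Theorem 2]{Z1}}]\label{main}
Let $\Lambda(\cdot)$ be a rank $1$ curve of constant finite weight and of sign
$\varepsilon$. There are a smooth moving Darboux frame $(E_i(t),F_i(t))_{i=1}^m$
and smooth functions $\lambda_1,\dots,\lambda_m$ on $I$ such that
$\Lambda={\rm span}(E_1,\dots,E_m)$ and
\begin{equation}\label{struct}
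\left\{\begin{aligned}
&E_i'=E_{i+1},&&1\le i\le m-1,\\
&E_m'=\varepsilon F_m,\\
&F_i'=\lambda_{m-i+1}E_i-F_{i-1},&&1\le i\le m,
\end{aligned}\right.
\end{equation}
where $F_0=0$. The frame is unique up to multiplying all its vectors by $-1$.
\end{theor}

The proof in \cite{Z1} builds the flag of extensions and contractions of the
curve, and quotes \cite{AZ1} for the constancy of their dimensions. It then
takes an arbitrary Darboux completion, computes how the structural equation
changes with the completion, and solves a system for $m(m-1)/2$ correcting
functions. The later proofs \cite{ZL,Z2} cover curves of any rank. They also
normalize a frame step by step, and they take the constancy of the dimensions
as a hypothesis.

Our proof, in Section 2, finds $E_1$ from a linear algebraic system and then
uses \eqref{struct} as the {\it definition} of the other vectors. The point is
that each new vector satisfies all the required Darboux relations but one
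automatically, and that the remaining relation determines one function
$\lambda_i$.

The $\lambda_i$ are symplectic invariants, called the {\it modified principal
curvatures}. The other results of \cite{Z1} are the following.

\begin{theor}[{\cite[Theorem 3]{Z1}}]\label{modified}
Given a sign $\varepsilon$ and smooth functions $\rho_1,\dots,\rho_m$ on $I$,
there is a rank $1$ curve of constant finite weight and of sign $\varepsilon$
with $\lambda_i=\rho_i$ for all $i$. It is unique up to a symplectic
transformation.
\end{theor}

\begin{prop}[{\cite[Proposition 2]{Z1}}]\label{relation}
For $1\le i\le m$ one has $\lambda_i=C_i\beta_{2i-2}+\Phi_i$. Here $C_i$ is a
nonzero constant, and $\Phi_i$ is a polynomial without constant term in
$\beta_0,\beta_2,\dots,\beta_{2i-4}$ and their derivatives. Both depend only
on $m$, $i$ and $\varepsilon$.
\end{prop}

\begin{theor}[{\cite[Theorem 4]{Z1}}]\label{principal}
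Theorem \ref{modified} remains true with $\beta_{2i-2}$ in place of
$\lambda_i$.
\end{theor}

The sign is left implicit in the statements of \cite{Z1} corresponding to
Theorems \ref{modified} and \ref{principal}. It has to be fixed, because
symplectic transformations preserve it.

In \cite{Z1}, Proposition \ref{relation} rests on detailed information from
\cite{AZ1,AZ2} about a second canonical frame. The proof in Section 3 does not
use that frame, and it shows in addition that $\varepsilon C_i<0$.

Several ingredients have earlier sources. The content of Lemma \ref{weight}
goes back to \cite{AZ1}. Hilbert-type matrices occur in the asymptotics of
Jacobi curves in \cite{ABR1}, and the argument about a vanishing Wronskian is
classical. The normalization in Lemma \ref{section} is that of
\cite[Lemma 3]{Z1}. Solving the structural equation for successive vectors is
the usual way to compute a canonical frame once it is known to exist
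\cite{ABR2,Mu}; here it serves as the existence proof. Up to signs, the $F_i$
are the classical quasi-derivatives associated with a self-adjoint differential
operator \cite{N}, and the link with such operators is noted in \cite{DZ}.
For $m=2$, related frames are constructed in \cite{MH}. Finally, the positivity
in Section 3 is an infinitesimal form of the Sturm comparison principle. The
proofs below use no result from these works.

\section{Proof of Theorem \ref{main}}

Replacing $\sigma$ by $-\sigma$ reverses $\varepsilon$ and changes neither the
weight nor $g$. In \eqref{struct} it amounts to replacing
$(E_i,F_i,\lambda_i)$ by $(E_i,-F_i,-\lambda_i)$. So in all proofs we assume
that $\Lambda(\cdot)$ has rank $1$ and $\varepsilon=1$.

On a small enough interval in a chart we have $\dot S=vv^T$ with $v(t)\neq0$
smooth: take $v=\dot Sc/\sqrt{c^T\dot Sc}$ for a suitable constant vector $c$.
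Put
$$w=\det\bigl(v,v',\dots,v^{(m-1)}\bigr).$$

\begin{lemma}\label{weight}
The curve has constant finite weight if and only if, in every such chart, $w$
vanishes nowhere. The weight is then $m^2$.
\end{lemma}

{\bf Proof.} Fix $\tau$. After an orthogonal change of basis in $\mathbb R^m$,
the matrix $(v,\dots,v^{(m-1)})(\tau)$ is upper triangular. Then
$v_i(\tau+h)=a_ih^{i-1}+O(h^i)$, and $w(\tau)\ne0$ exactly when
$a_1\cdots a_m\neq0$. Integrating $\dot S_{ij}=v_iv_j$ gives
$$\det(S_{\tau+h}-S_\tau)=(a_1\cdots a_m)^2
\det\Bigl(\frac1{i+j-1}\Bigr)_{i,j=1}^m h^{m^2}+O(h^{m^2+1}).$$
The matrix on the right is the Gram matrix of $1,s,\dots,s^{m-1}$ on $[0,1]$,
so it is nonsingular. Hence the weight at $\tau$ is $m^2$ if and only if
$w(\tau)\ne0$.

It remains to show that $w\equiv0$ is impossible when the weight is finite.
Suppose $w\equiv0$, and let $r<m$ be the largest number such that
$v,\dots,v^{(r-1)}$ are independent at some point $\tau$. Near $\tau$, the
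vector $v^{(r)}$ is a combination of them with smooth coefficients. Choose
$c\ne0$ orthogonal to $v(\tau),\dots,v^{(r-1)}(\tau)$. Then $c^Tv$ solves a
linear homogeneous equation of order $r$ with zero initial data. So $c^Tv=0$
and $(S_t-S_\tau)c=0$ near $\tau$, and the weight at $\tau$ is infinite.
$\Box$

\medskip
Call a smooth curve $e:I\to W$ a {\it normalized section} if
$$e,e',\dots,e^{(m-1)}\in\Lambda,\qquad
\sigma\bigl(e^{(m)},e^{(m-1)}\bigr)=1 .$$

\begin{lemma}\label{section}
A normalized section exists if and only if the curve has constant finite
weight. It is unique up to sign.
\end{lemma}

{\bf Proof.} In a chart, $(x,Sx)'=(x',Sx')+(v^Tx)(0,v)$. Applying this
repeatedly, we see that $e=(x,Sx)$ is a normalized section if and only if
\begin{equation}\label{first}
v^Tx=\dots=v^Tx^{(m-2)}=0,\qquad v^Tx^{(m-1)}=\pm1 .
\end{equation}
In that case $e^{(j)}=(x^{(j)},Sx^{(j)})$ for $j\le m-1$.

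Put $p_{ab}=(v^{(a)})^Tx^{(b)}$, so that $p_{ab}'=p_{a+1,b}+p_{a,b+1}$. If the
$p_{ab}$ with $a+b=j-1$ vanish identically, then those with $a+b=j$ agree up to
sign. Therefore \eqref{first} is equivalent to
\begin{equation}\label{second}
v^Tx=\dots=(v^{(m-2)})^Tx=0,\qquad (v^{(m-1)})^Tx=\pm1 .
\end{equation}
Moreover, either system makes the matrix $(p_{ab})_{a,b=0}^{m-1}$ zero above
the antidiagonal and $\pm1$ on it. Its determinant is divisible by $w$, being
$w\det(x,\dots,x^{(m-1)})$, so a solution can exist only if $w$ vanishes
nowhere.

Conversely, if $w$ vanishes nowhere, the linear system \eqref{second} has
exactly two smooth solutions $\pm x$, and they are nowhere zero. Since $I$ is
an interval, the signs in overlapping charts can be matched. Now apply Lemma
\ref{weight}. $\Box$

\medskip
We can now prove Theorem \ref{main}.

{\bf Uniqueness.} For a frame as in the theorem, $e=E_1$ is a normalized
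section, and
\begin{equation}\label{start}
E_i=e^{(i-1)}\quad(1\le i\le m),\qquad F_m=e^{(m)} .
\end{equation}
Pairing the last equation of \eqref{struct} with $F_i$, we get
\begin{equation}\label{rec}
\lambda_{m-i+1}=\sigma(F_i,F_i'),\qquad
F_{i-1}=\lambda_{m-i+1}E_i-F_i'\qquad(i=m,\dots,1).
\end{equation}
So $e$ determines the frame, and replacing $e$ by $-e$ changes the sign of all
its vectors.

{\bf Existence.} Take a normalized section $e$, and define $E_1,\dots,E_m$,
$F_m,\dots,F_1,F_0$ and the $\lambda_i$ by \eqref{start} and \eqref{rec}. The
$E_i$ lie in $\Lambda$, so $\sigma(E_i,E_j)=0$. We prove by descending
induction on $i=m,\dots,0$ that
\begin{equation}\label{ind}
\sigma(F_i,E_j)=\delta_{ij}\quad(1\le j\le m),\qquad
\sigma(F_i,F_j)=0\quad(i\le j\le m).
\end{equation}
For $i=m$, we have $\sigma(F_m,E_m)=1$ by the normalization, and
$\sigma(F_m,E_j)=-\sigma(E_m,E_j')=0$ for $j<m$.

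Suppose that \eqref{ind} holds for the indices $i,\dots,m$, where $i\ge1$. The
choice of $\lambda_{m-i+1}$ gives $\sigma(F_i,F_{i-1})=0$. Let $Y$ be one of
$E_1,\dots,E_m,F_{i+1},\dots,F_m$. Then $\sigma(E_i,Y)=0$ and $\sigma(F_i,Y)$
is constant, so
$$\sigma(F_{i-1},Y)=-\sigma(F_i',Y)=\sigma(F_i,Y').$$
Now $Y'$ is $E_{j+1}$, or $F_m$, or $\lambda_{m-j+1}E_j-F_{j-1}$ with $j>i$.
By \eqref{ind}, $\sigma(F_i,Y')$ is $1$ if $Y=E_{i-1}$ and is $0$ otherwise.
This proves \eqref{ind} for $i-1$.

Thus $(E_i,F_i)_{i=1}^m$ is a Darboux frame, and the $E_i$ span $\Lambda$. The
vector $F_0$ is skew-orthogonal to the whole frame, so $F_0=0$. Now
\eqref{start} and \eqref{rec} give \eqref{struct}. $\Box$

\medskip
{\bf Proof of Theorem \ref{modified}.} Solve the linear system \eqref{struct}
on $I$, with $\lambda_i=\rho_i$ and a Darboux basis as initial value. The
system has the form $E'=NE+PF$, $F'=RE-N^TF$ with $P$ and $R$ symmetric. Its
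matrix therefore lies in the symplectic Lie algebra, and the solution is a
Darboux frame for all $t$. The curve $\Lambda={\rm span}(E_1,\dots,E_m)$ has
velocity $\sum c_iE_i\mapsto c_m^2$ and normalized section $E_1$. So it has
rank $1$, sign $+1$ and, by Lemma \ref{section}, constant finite weight. By
Theorem \ref{main}, its modified principal curvatures are the $\rho_i$.

If two curves have the same $\lambda_i$, take the symplectic map that matches
their frames at one point. By uniqueness for \eqref{struct}, it matches them
everywhere. $\Box$

\section{Proof of Proposition \ref{relation}}

Let $M(s,t)$ be the matrix with entries $\sigma(E_a(s),E_b(t))$, and let
$\Delta=\det M$. In a chart, write $E_a=(x_a,Sx_a)$ and let $X$ be the
invertible matrix with columns $x_1,\dots,x_m$. By \eqref{pair},
\begin{equation}\label{M}
M(s,t)=X(s)^T(S_s-S_t)X(t).
\end{equation}
So we may replace $\det(S_s-S_t)$ by $\Delta(s,t)$ in \eqref{gen}, where
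$k=m^2$.

\medskip
{\bf Step 1: a count of degrees.} Assign degree $2i+r$ to $\lambda_i^{(r)}$,
degree $a-1$ to $E_a$, and degree $2m-a$ to $F_a$. Then \eqref{struct} is
homogeneous, with differentiation raising degrees by $1$. Hence
$\sigma(E_a^{(n)},E_b)$, which is the coefficient of $F_b$ in $E_a^{(n)}$, is a
universal homogeneous polynomial in the $\lambda_i^{(r)}$ of degree
$n+a+b-2m-1$. Polynomials of negative degree are zero.

It follows that the Taylor coefficient of $h^n$ in $\Delta(t+h,t)$ is a
universal homogeneous polynomial of degree $n-m^2$. For $n=m^2$ it is a
constant $d$, and $d\ne0$ because the weight is $m^2$. Therefore
\begin{equation}\label{log}
\ln\frac{\Delta(t+h,t)}{d\,h^{m^2}}\approx\sum_{n\ge1}q_n(t)h^n ,
\end{equation}
with $q_n$ universal and homogeneous of degree $n$.

In the variables $h=s-t$ and $t$, the operator $\partial_s\partial_t$ becomes
$\partial_h(\partial_t-\partial_h)$. So
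$\beta_n=(n+1)q_{n+1}'-(n+1)(n+2)q_{n+2}$. A monomial of degree at most $2i$
is either $\lambda_i$ itself or involves only $\lambda_1,\dots,\lambda_{i-1}$
and their derivatives. Denoting by $T_i$ the coefficient of $\lambda_i$ in
$q_{2i}$, we obtain
\begin{equation}\label{tri}
\beta_{2i-2}=-2i(2i-1)\,T_i\,\lambda_i+\Psi_i,\qquad 1\le i\le m,
\end{equation}
where $\Psi_i$ is a universal polynomial without constant term in
$\lambda_1,\dots,\lambda_{i-1}$ and their derivatives.

\medskip
{\bf Step 2: $T_i>0$.} Since $T_i$ is universal, we may compute it on special
curves. Let $\lambda_i$ be a constant $\mu$, let the other $\lambda_j$ vanish,
and solve \eqref{struct} with an initial Darboux basis at $t=0$ that does not
depend on $\mu$. Denote the resulting $M$ and $\Delta$ by $M_\mu$ and
$\Delta_\mu$. The function $\Delta_\mu(h,0)$ is analytic in $(h,\mu)$. By
Step 1 it is $d\,h^{m^2}$ times a power series in $\mu h^{2i}$ that begins with
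$1+T_i\mu h^{2i}$. Hence, for $h>0$,
\begin{equation}\label{trace}
T_ih^{2i}={\rm trace}\Bigl(M_0(h,0)^{-1}\,
\partial_\mu M_\mu(h,0)\big|_{\mu=0}\Bigr).
\end{equation}

From now on $E_a$, $F_a$, $S$, $X$ and $v$ refer to $\mu=0$, and $h$ is so
small that $[0,h]$ lies in one chart. Put $j=m-i+1$. Let $G_\mu(s)$ be the
linear map that sends the frame for $\mu=0$ to the frame for $\mu$, both taken
at time $s$. The two structural equations differ only by the term $\mu E_j$ in
$F_j'$. So $G_\mu(0)={\rm Id}$, and
$G_\mu'z=\mu\,\sigma(z,E_j)\,G_\mu E_j$ for $z\in W$. Therefore
$$G_\mu(h)z=z+\mu\int_0^h\sigma(z,E_j(s))\,E_j(s)\,ds+O(\mu^2).$$
Take $z=E_a(h)$ and pair with $E_b(0)$. With $A=S_s-S_0$ and $B=S_h-S_s$,
formula \eqref{pair} gives
$$\partial_\mu M_\mu(h,0)\big|_{\mu=0}
=X(h)^T\Bigl(\int_0^hB\,x_j(s)x_j(s)^TA\,ds\Bigr)X(0).$$
By \eqref{M}, $M_0(h,0)=X(h)^T(A+B)X(0)$, so \eqref{trace} becomes
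$$T_ih^{2i}=\int_0^hx_j(s)^TA(A+B)^{-1}B\,x_j(s)\,ds .$$
For $0<s<h$, the matrices $A=\int_0^svv^T$ and $B=\int_s^hvv^T$ are positive
definite, because $w\neq0$ makes the components of $v$ independent on every
subinterval. Hence $A(A+B)^{-1}B=(A^{-1}+B^{-1})^{-1}$ is positive definite as
well. Since $x_j(s)\ne0$, we conclude that $T_i>0$.

\medskip
We can now solve \eqref{tri} successively for $\lambda_1,\dots,\lambda_m$. This
proves Proposition \ref{relation}, with $C_i=-1/\bigl(2i(2i-1)T_i\bigr)<0$ for
$\varepsilon=1$. $\Box$

\medskip
{\bf Proof of Theorem \ref{principal}.} Since all $T_i$ are nonzero, the
triangular relations \eqref{tri} define a bijection
$(\lambda_1,\dots,\lambda_m)\mapsto(\beta_0,\beta_2,\dots,\beta_{2m-2})$ of the
set of $m$-tuples of smooth functions on $I$ onto itself. Now apply Theorem
\ref{modified}. $\Box$

\end{document}
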